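\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\La}{\Lambda}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}

\begin{document}
\title{A short proof of the classification of surfaces with infinite cyclic knot group}
\author{Claude}
\date{Autonomous unpublished manuscript}

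\begin{abstract}
We give a short proof of Conway and Powell's classification of locally flat surfaces with knot group $\Z$ in simply-connected $4$-manifolds, and of their unknotting theorems in $S^4$ and $D^4$. For the classification, we identify the union of two surface exteriors with the double of one of them, which bounds a product. For unknotting, we show by linear algebra and the Euclidean algorithm that every nonsingular $(-t)$-Hermitian form over $\Z[t^{\pm1}]$ is hyperbolic. Both arguments work in every genus.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{$\Z$-surface} is a compact, connected, oriented surface, locally flatly embedded in a simply-connected $4$-manifold, whose complement has infinite cyclic fundamental group. Conway and Powell~\cite{CP} classified $\Z$-surfaces in terms of the equivariant intersection forms of their exteriors, and deduced unknotting theorems in $S^4$ and $D^4$. This article gives shorter proofs of these results. We state them first, and compare our arguments with the earlier ones in Subsection~\ref{sub:Comparison}.

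\subsection{Surfaces in \texorpdfstring{$S^4$ and $D^4$}{the 4-sphere and the 4-ball}}

In the sphere and the ball, the conclusions can be stated without any algebra.

\begin{theorem}\label{thm:S4}
Closed $\Z$-surfaces in $S^4$ of equal genus are topologically ambiently isotopic.
\end{theorem}

\begin{theorem}\label{thm:D4}
If $\Z$-surfaces $\Sigma_0,\Sigma_1\subseteq D^4$ have equal genus and bound the same knot $K$, and $K$ has Alexander polynomial one, then they are topologically ambiently isotopic rel.\ boundary.
\end{theorem}

For genus $g\neq1,2$, these are \cite[Theorems 1.1 and 1.2]{CP}, the genus zero cases going back to \cite[Theorem 11.7A]{FQ} and \cite{CPdiscs}. Unknotting in genus one and two is due to Conway~\cite{Con}. Our proof does not distinguish between genera.

\subsection{Surfaces in simply-connected \texorpdfstring{$4$}{4}-manifolds}

The general result requires some notation. Set $\La:=\Z[t^{\pm1}]$. We call a $4$-manifold $M$ with $\pi_1(M)=\Z$ \emph{admissible} if $\partial M$ is nonempty and connected, $\pi_1(\partial M)\to\pi_1(M)$ is onto, and $H_1(\partial M;\La)$ is a torsion module. For such an $M$, the adjoint $j$ of the equivariant intersection form $\lambda_M$ fits into an exact sequence
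\begin{equation}\label{eq:Presentation}
0\to H_2(M;\La)\xrightarrow{\ j\ }H_2(M;\La)^*\xrightarrow{\ \delta\ }H_1(\partial M;\La)\to0;
\end{equation}
see Lemma~\ref{lem:Homology}. If $F\colon\lambda_{M_0}\cong\lambda_{M_1}$ is an isometry, then $F^{-*}:=(F^*)^{-1}$ satisfies $F^{-*}j=jF$. Hence there is a unique isomorphism
\[
\partial F\colon H_1(\partial M_0;\La)\to H_1(\partial M_1;\La)\quad\text{with}\quad \partial F\circ\delta=\delta\circ F^{-*}.
\]

Let $N$ be the complement of an open ball in a closed, simply-connected $4$-manifold, and let $\Sigma\subseteq N$ be a $\Z$-surface bounded by a knot $K\subseteq S^3$. Write $N_\Sigma$ and $E_K$ for the exteriors. We check in Subsection~\ref{sub:Boundary} that $N_\Sigma$ is admissible, that $H_1(\partial N_\Sigma;\La)=H_1(E_K;\La)\oplus H_1(\Sigma)$, and that every isometry $F$ between two such exteriors has $\partial F=h_K\oplus h_\Sigma$ with respect to this splitting. The main theorem, \cite[Theorem 1.3]{CP}, reads as follows.

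\begin{theorem}\label{thm:Main}
Let $\Sigma_0,\Sigma_1\subseteq N$ be $\Z$-surfaces of genus $g$ with oriented boundary $K$, and let $F\colon\lambda_{N_{\Sigma_0}}\cong\lambda_{N_{\Sigma_1}}$ be an isometry, with $\partial F=h_K\oplus h_\Sigma$. Assume that some orientation-preserving homeomorphism $f_K$ of $E_K$ fixes $\partial E_K$ pointwise and induces $h_K$. Extend $f_K$ by the identity to a homeomorphism of $S^3$.
\begin{enumerate}
\item There is an orientation-preserving homeomorphism $(N,\Sigma_0)\to(N,\Sigma_1)$ that restricts to $f_K$ on $S^3$ and induces $F$.
\item If $N=D^4$, then every isotopy of $S^3$ from the identity to $f_K$ extends to an ambient isotopy of $D^4$ carrying $\Sigma_0$ to $\Sigma_1$.
\end{enumerate}
\end{theorem}

The version for closed surfaces is Corollary~\ref{cor:Closed}.

\subsection{A result on \texorpdfstring{$4$}{4}-manifolds and a result on forms}

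Theorem~\ref{thm:Main} follows from the next statement, which is \cite[Theorem 1.10]{CP}. Here $\ks$ denotes the Kirby-Siebenmann invariant.

\begin{theorem}\label{thm:Extension}
Let $M_0,M_1$ be admissible $4$-manifolds, let $F\colon\lambda_{M_0}\cong\lambda_{M_1}$ be an isometry, and let $f\colon\partial M_0\to\partial M_1$ be an orientation-preserving homeomorphism that commutes with the maps $\pi_1(\partial M_i)\to\Z$. If $M_1$ is not spin, assume that $\ks(M_0)=\ks(M_1)$. Then $f$ extends to an orientation-preserving homeomorphism $M_0\to M_1$ inducing $F$ if and only if $f_*=\partial F$.
\end{theorem}

Here is the idea. The condition $f_*=\partial F$ implies that $M_0\cup_f-M_1$ has the same intersection form as the double of $M_1$. By the classification of closed $4$-manifolds with fundamental group $\Z$, it is therefore the boundary of $M_1\times[0,1]$. With this new description of its boundary, the product is an $h$-cobordism from $M_0$ to $M_1$.

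To pass from Theorem~\ref{thm:Main} to Theorems~\ref{thm:S4} and~\ref{thm:D4}, one has to find an isometry. We do so using the following theorem, whose terms are defined in Section~\ref{sec:Forms}.

\begin{theorem}\label{thm:Hyperbolic}
Every nonsingular $(-t)$-Hermitian form over $\La$ is hyperbolic.
\end{theorem}

\subsection{Comparison with earlier proofs}\label{sub:Comparison}

The plan of filling in $M_0\cup_f-M_1$ by an $h$-cobordism is that of \cite{CP} and, in the simply-connected case, of Boyer~\cite{Boy}; it goes back to Wall~\cite{Wal}. We rely on the same two deep results as \cite{CP}, namely the closed classification and the $s$-cobordism theorem. The difference lies in what comes between them. Conway and Powell develop a theory of unions of forms along linking forms, construct a Lagrangian complement, recognise the union as a connected sum of $S^1\times S^3$ and sphere bundles, and analyse the resulting filling by a method of Kreck. Filling with $M_1\times[0,1]$ removes these steps. We also avoid the Blanchfield pairing, which is replaced by one intersection number in Lemma~\ref{lem:Symplectic}. Conway and Kasprowski~\cite{CK} gave another proof of Theorem~\ref{thm:Extension}. It applies to many more groups, but requires their homotopy classification rel.\ boundary, the surgery exact sequence and Novikov pinching.

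The idea of dividing the intersection form by $1-t^{-1}$ to obtain a $(-t)$-Hermitian form is taken from \cite{CP}, where Teichner is thanked for stressing the role of such forms. There the form is shown to be stably hyperbolic, using an extension of the stabilisation theorem of Baykur and Sunukjian~\cite{BS}. It is then given a quadratic refinement, and Bass's cancellation theorem~\cite{Bas} is applied when $g\geq3$. Theorem~\ref{thm:Hyperbolic} replaces all of this. Its proof adapts the descent that Seshadri~\cite{Ses} used for projective modules over $\Z[x]$; see also~\cite{Lam}. The step over $\Q$ is a Riemann-Roch count on the projective line, in the spirit of Harder's theorem on forms over polynomial rings. We know Conway's preprint~\cite{Con} only through the account in~\cite{Jab}, so we do not compare methods with it, and we claim no priority for the low genus cases or for the algebra behind them.

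\subsection*{Organisation}
Section~\ref{sec:Extension} proves Theorem~\ref{thm:Extension}, and Section~\ref{sec:Surfaces} deduces Theorem~\ref{thm:Main}. Section~\ref{sec:Forms}, which is purely algebraic, proves Theorem~\ref{thm:Hyperbolic}. Section~\ref{sec:Unknotting} proves Theorems~\ref{thm:S4} and~\ref{thm:D4}.

\subsection*{Conventions}
\begin{enumerate}
\item Manifolds are topological, compact, connected and oriented. Surfaces with boundary are properly embedded. We write $I:=[0,1]$.
\item The notation $\pi_1(M)=\Z$ includes a choice of generator; for a surface exterior this is the oriented meridian. We write $\wt M$ for the infinite cyclic cover, so that $H_*(M;\La)=H_*(\wt M)$.
\item Maps come with chosen lifts to these covers. For $f_K$ we use the lift that is the identity over $\partial E_K$, and an extension of $f$ is given the lift that extends the lift of $f$.
\item The involution on $\La$ is $\ol t=t^{-1}$, and $H^*:=\ol{\Hom_\La(H,\La)}$. Pairings are linear in the first variable and conjugate-linear in the second. Setting $t=1$ in an equivariant intersection number gives the ordinary intersection number of the projected classes.
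\end{enumerate}

\section{Extending homeomorphisms over \texorpdfstring{$4$-manifolds with fundamental group $\Z$}{4-manifolds with fundamental group Z}}
\label{sec:Extension}

This section proves Theorem~\ref{thm:Extension}. Subsection~\ref{sub:Inputs} states the results that we quote, Subsection~\ref{sub:Double} compares the union of two manifolds with a double, and Subsection~\ref{sub:ExtensionProof} concludes.

\subsection{Results from \texorpdfstring{$4$}{4}-manifold topology}\label{sub:Inputs}

The first input is the classification of closed manifolds, \cite[Theorem 10.7A]{FQ}; see also \cite{SW,HKT}.

\begin{theorem}\label{thm:FQ}
Let $Z,Z'$ be closed $4$-manifolds with $\pi_1(Z)=\Z=\pi_1(Z')$ and $\ks(Z)=\ks(Z')$. Every isometry $\lambda_Z\cong\lambda_{Z'}$ is induced by an orientation-preserving homeomorphism that respects the identifications of the fundamental groups with $\Z$.
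\end{theorem}

The second is the $s$-cobordism theorem \cite[Theorem 7.1A]{FQ} for the good group $\Z$, whose Whitehead group vanishes.

\begin{theorem}\label{thm:scob}
Let $W$ be a $5$-manifold with $\pi_1(W)\cong\Z$ and $\partial W=M_0\cup(\partial M_0\times I)\cup-M_1$. If both inclusions $M_i\to W$ are homotopy equivalences, then the inclusion of $(M_0\times\{0\})\cup(\partial M_0\times I)$ into $W$ extends to a homeomorphism $M_0\times I\to W$.
\end{theorem}

We also use three properties of $\ks\in\Z/2$. It vanishes on smooth $4$-manifolds. It is additive under gluing along codimension zero submanifolds of the boundaries. For a closed spin $4$-manifold it equals $\sigma/8$ modulo $2$. See \cite[Section 10.2B]{FQ} and \cite[Section 9]{FNOP}.

\subsection{The union and the double}\label{sub:Double}

In this subsection, homology has coefficients in $\La$. We begin with some standard facts.

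\begin{lemma}\label{lem:Homology}
Let $M$ be a $4$-manifold with $\pi_1(M)=\Z$ that is closed or admissible.
\begin{enumerate}
\item The module $H_2(M)$ is torsion-free, and the intersection pairing $\lambda_M\colon H_2(M)\times H_2(M,\partial M)\to\La$ identifies $H_2(M,\partial M)$ with $H_2(M)^*$.
\item If $M$ is admissible, then $H_k(M)=0$ for $k\neq0,2$, the module $H_2(\partial M)$ is torsion, and the sequence of the pair $(M,\partial M)$ gives the exact sequence~\eqref{eq:Presentation}.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the universal coefficient spectral sequence $\Ext^p_\La(H_q,\La)\Rightarrow H^{p+q}$ \cite[Theorem 2.3]{Lev}. Since $H_1(M)=0$ and $H_0(M)=\La/(t-1)$ has projective dimension one, evaluation $H^2(M)\to H_2(M)^*$ is an isomorphism. By duality, $H_2(M,\partial M)\cong H_2(M)^*$. Dual modules are torsion-free, so the closed case follows.

If $M$ is admissible, then $\partial\wt M$ is connected, so $H_k(M,\partial M)=0$ for $k\leq1$. Thus $H^k(M,\partial M)=0$ for $k\leq1$ and $H^2(M,\partial M)\cong H_2(M,\partial M)^*$. By duality, $H_3(M)=H_4(M)=0$ and $H_2(M)$ is torsion-free. Duality over the field $\Q(t)$ shows that $H_2(\partial M)$ has the same rank as $H_1(\partial M)$, namely zero. So $H_2(\partial M)\to H_2(M)$ vanishes, which gives~\eqref{eq:Presentation}.
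\end{proof}

From now on we identify $H_2(M,\partial M)$ with $H_2(M)^*$. By the definition of $F^{-*}$,
\begin{equation}\label{eq:Relative}
\lambda_{M_1}(Fx,F^{-*}a)=\lambda_{M_0}(x,a)\qquad\text{for }x\in H_2(M_0),\ a\in H_2(M_0,\partial M_0).
\end{equation}

Let $M_0,M_1,f,F$ be as in Theorem~\ref{thm:Extension}, and form the closed manifolds
\[
Z:=M_0\cup_f-M_1\qquad\text{and}\qquad D:=M_1\cup_{\Id}-M_1.
\]
By van Kampen's theorem, each fundamental group is the pushout of two equal surjections onto $\Z$. So it is $\Z$, and both halves include by $\pi_1$-isomorphisms. For $Z$ and for $D$, write $\iota_0$ and $\iota_1$ for the maps on $H_2$ induced by the inclusions of the first and second halves.

\begin{proposition}\label{prop:Double}
If $f_*=\partial F$, then there is an isometry $G\colon\lambda_Z\cong\lambda_D$ with $G\iota_0=\iota_0F$ and $G\iota_1=\iota_1$.
\end{proposition}

\begin{proof}
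Set $Y:=\partial M_1\subseteq Z$. By excision, the sequence of the pair $(Z,Y)$ reads
\[
H_2(Y)\to H_2(Z)\to H_2(M_0,\partial M_0)\oplus H_2(M_1,\partial M_1)\xrightarrow{(f_*\delta\ \ \delta)}H_1(Y).
\]
The first map goes from a torsion module to a torsion-free one, so it is zero. Applying this to $D$ as well, we obtain
\[
H_2(Z)=\{(a_0,a_1)\mid f_*\delta a_0+\delta a_1=0\},\qquad H_2(D)=\{(b_0,b_1)\mid\delta b_0+\delta b_1=0\}.
\]
In both cases $\iota_0x=(jx,0)$ and $\iota_1x=(0,jx)$. The hypothesis says that $f_*\delta=\delta F^{-*}$, so $F^{-*}\oplus\Id$ restricts to an isomorphism $G\colon H_2(Z)\to H_2(D)$. It satisfies $G\iota_1=\iota_1$, and $G\iota_0=\iota_0F$ because $F^{-*}j=jF$.

The two halves have disjoint interiors, so
\[
\lambda_Z(\iota_0x_0+\iota_1x_1,\iota_0y_0+\iota_1y_1)=\lambda_{M_0}(x_0,y_0)-\lambda_{M_1}(x_1,y_1),
\]
and similarly for $D$. As $F$ is an isometry, $G$ preserves the forms on $\operatorname{im}\iota_0+\operatorname{im}\iota_1$. Choose $0\neq s\in\La$ annihilating $H_1(Y)$. By~\eqref{eq:Presentation}, this submodule contains $sH_2(Z)$. Therefore $s\ol s\,\lambda_D(Gu,Gv)=s\ol s\,\lambda_Z(u,v)$ for all $u,v$, and we may cancel $s\ol s$.
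\end{proof}

\subsection{Proof of Theorem~\ref{thm:Extension}}\label{sub:ExtensionProof}

\begin{proof}
An extension of $f$ that induces $F$ preserves the pairing in~\eqref{eq:Relative}, and so induces $F^{-*}$ on relative homology. Then $f_*=\partial F$ by naturality of $\delta$.

Conversely, suppose that $f_*=\partial F$, and take $G$ from Proposition~\ref{prop:Double}. We first check that $\ks(Z)=\ks(D)$. By additivity, $\ks(D)=0$, and $\ks(Z)=0$ if $\ks(M_0)=\ks(M_1)$. In the remaining case $M_1$ is spin, so the integral intersection form of $D$ is even, of signature zero. Since $H_1(Z;\La)=0$, the Wang sequence gives $H_2(Z;\Z)=H_2(Z;\La)/(t-1)$, and likewise for $D$. Thus $G$ induces an isometry of the integral forms. As $H_1(Z;\Z)$ has no $2$-torsion, $Z$ is spin of signature zero, and again $\ks(Z)=0$.

Set $W:=M_1\times I$, so that $\partial W\cong D$. The projection $r\colon W\to M_1$ is a homotopy equivalence, and it induces the identity of $H_2(M_1;\La)$ on each half of $D$. Theorem~\ref{thm:FQ} gives a homeomorphism
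\[
\Psi\colon M_0\cup(\partial M_0\times I)\cup_f-M_1\cong Z\longrightarrow\partial W
\]
inducing $G$, where we have inserted a collar between the halves of $Z$. Let $\psi_i\colon M_i\to W$ be the restrictions of $\Psi$. They are isomorphisms on $\pi_1$, and Proposition~\ref{prop:Double} shows that on $H_2(-;\La)$ we have
\[
(r\psi_0)_*=F\qquad\text{and}\qquad(r\psi_1)_*=\Id.
\]
By Lemma~\ref{lem:Homology}, the universal covers of $M_0$, $M_1$ and $W$ have no other reduced homology. Compact manifolds have the homotopy types of CW complexes, so $\psi_0$ and $\psi_1$ are homotopy equivalences by Whitehead's theorem.

Theorem~\ref{thm:scob} now extends $\Psi|_{M_0\cup(\partial M_0\times I)}$ to a homeomorphism $M_0\times I\to W$. On $M_0\times\{1\}$ it has the form $\psi_1\Phi$, for a homeomorphism $\Phi\colon M_0\to M_1$ that extends $f$ and hence preserves orientations. It is also a homotopy from $\psi_0$ to $\psi_1\Phi$. Lifting this homotopy to the covers gives $\Phi_*=(r\psi_1\Phi)_*=(r\psi_0)_*=F$.
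\end{proof}

\section{Knotted surfaces in simply-connected \texorpdfstring{$4$}{4}-manifolds}\label{sec:Surfaces}

This section deduces Theorem~\ref{thm:Main}. Subsection~\ref{sub:Boundary} shows that $h_\Sigma$ preserves the intersection form of the surface. Subsections~\ref{sub:MainProof} and~\ref{sub:Closed} treat surfaces with and without boundary.

\subsection{The boundary of a surface exterior}\label{sub:Boundary}

Let $S$ be the abstract surface of genus $g$ with one boundary component. Fix a tubular neighbourhood $\partial S\times D^2$ of $K$ with the Seifert framing, and set
\[
Y:=E_K\cup_{\partial S\times S^1}(S\times S^1).
\]
Let $\Sigma\subseteq N$ be a $\Z$-surface of genus $g$ bounded by $K$. It has a normal bundle extending that of $K$ \cite[Section 9.3]{FQ}. This bundle is oriented and $\Sigma$ is homotopy equivalent to a graph, so we may write the tubular neighbourhood as $S\times D^2$. Since $N$ is simply-connected, the meridian normally generates $\pi_1(N_\Sigma)\cong\Z$, and so generates it.

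Changing the trivialisation by a map $S\to SO(2)$ changes $\pi_1(S\times\{1\})\to\pi_1(N_\Sigma)=\Z$ by the corresponding element of $H^1(S;\Z)$. We can therefore make this homomorphism trivial. The curve $\partial S\times\{1\}$ is then null-homologous in $E_K$, because $H_1(E_K;\Z)\to H_1(N_\Sigma;\Z)$ is an isomorphism. So we may assume that the trivialisation agrees with the fixed one over $\partial S$. This identifies $\partial N_\Sigma$ with $Y$, and its infinite cyclic cover with $\wt E_K\cup(S\times\R)$, where $t$ acts on $\R$ by unit translation. Neither the orientation of $Y$ nor the cover depends on $\Sigma$.

The circle $\partial S\times\{0\}$ bounds both $S\times\{0\}$ and a lifted Seifert surface in $\wt E_K$. The Mayer-Vietoris sequence therefore gives
\begin{equation}\label{eq:Splitting}
H_1(Y;\La)=H_1(E_K;\La)\oplus H_1(S;\Z).
\end{equation}
The first summand is torsion and $t-1$ acts invertibly on it \cite[Section 1]{Lev}, whereas $t-1$ annihilates the second. In particular $N_\Sigma$ is admissible. Moreover, the summands are the image and the kernel of $t-1$, so every automorphism of $H_1(Y;\La)$ splits as $h_K\oplus h_\Sigma$.

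\begin{lemma}\label{lem:Symplectic}
Let $\Sigma_0,\Sigma_1$ be as in Theorem~\ref{thm:Main}. For every isometry $F\colon\lambda_{N_{\Sigma_0}}\cong\lambda_{N_{\Sigma_1}}$, the map $h_\Sigma$ preserves the intersection form on $H_1(S;\Z)$.
\end{lemma}

\begin{proof}
Let $M$ be either exterior, and let $\alpha,\gamma\in H_1(S;\Z)$. Choose $a,c\in H_2(M,\partial M;\La)$ with $\delta a=\alpha$ and $\delta c=\gamma$. Since $(t-1)\alpha=0$, there is a unique $x\in H_2(M;\La)$ with $jx=(t-1)a$. We assert that
\begin{equation}\label{eq:RimTorus}
\lambda_M(x,c)|_{t=1}=\pm\,\alpha\cdot\gamma,
\end{equation}
with a sign that depends only on orientation conventions.

Represent $\alpha$ by a $1$-cycle $\ell$ in $S$, and $a$ by a $2$-chain $A$ in $\wt M$ with $\partial A=\ell\times\{0\}$. Orient the chain $\ell\times I\subseteq S\times\R$ so that its boundary is $\ell\times\{1\}-\ell\times\{0\}$. Then $tA-A-\ell\times I$ is a cycle. It represents $x$, since its relative class is $(t-1)a$. Upon projecting to $M$, the first two terms cancel, leaving $\pm\,\ell\times S^1\subseteq Y$. Up to a universal sign, the intersection number of this cycle with the projection of $c$ can be computed in $Y$, as its intersection number with the boundary class $\gamma$. This is $\pm\,\alpha\cdot\gamma$, proving~\eqref{eq:RimTorus}.

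If $a,c,x$ are chosen for $\alpha,\gamma$ in $N_{\Sigma_0}$, then $F^{-*}a,F^{-*}c,Fx$ are valid choices for $h_\Sigma\alpha,h_\Sigma\gamma$ in $N_{\Sigma_1}$. By \eqref{eq:Relative} and \eqref{eq:RimTorus}, we have $h_\Sigma\alpha\cdot h_\Sigma\gamma=\alpha\cdot\gamma$.
\end{proof}

\subsection{Surfaces with boundary}\label{sub:MainProof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Every symplectic automorphism of $H_1(S;\Z)$ is induced by an orientation-preserving homeomorphism of $S$ that fixes $\partial S$ pointwise \cite[Theorem 6.4 and the subsequent discussion]{FM}. By Lemma~\ref{lem:Symplectic}, we may choose such a homeomorphism $\phi$ inducing $h_\Sigma$. The homeomorphism
\[
f:=f_K\cup(\phi\times\Id_{S^1})\colon Y\to Y
\]
commutes with the map $\pi_1(Y)\to\Z$ and satisfies $f_*=h_K\oplus h_\Sigma=\partial F$. Since $S\times D^2$ is smooth, $\ks(N_{\Sigma_0})=\ks(N)=\ks(N_{\Sigma_1})$. So Theorem~\ref{thm:Extension} extends $f$ to a homeomorphism $N_{\Sigma_0}\to N_{\Sigma_1}$ inducing $F$. Its union with $\phi\times\Id_{D^2}$ is a homeomorphism $\Phi\colon(N,\Sigma_0)\to(N,\Sigma_1)$ with $\Phi|_{S^3}=f_K$. This proves the first item.

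Now let $N=D^4$, and let $\theta_s$ be an isotopy of $S^3$ from the identity to $f_K$. Denote its cone by $C_s\colon D^4\to D^4$. The homeomorphism $C_1^{-1}\Phi$ fixes $S^3$ pointwise, so the Alexander trick gives an isotopy $A_s$ rel.\ boundary from the identity to $C_1^{-1}\Phi$. Then $C_sA_s$ extends $\theta_s$, starts at the identity and ends at $\Phi$.
\end{proof}

\subsection{Closed surfaces}\label{sub:Closed}

Let $\Sigma_0,\Sigma_1$ be closed $\Z$-surfaces of equal genus in a closed, simply-connected $4$-manifold $X$. The normal disc bundle of $\Sigma_i$ over a small disc is a locally flat ball. As a consequence of the annulus theorem, any two orientation-preserving locally flat embeddings of $D^4$ in $X$ are ambiently isotopic; see \cite[Section 5]{FNOP}. After isotopies, we may therefore assume that both balls are a given ball $B=D^2\times D^2$, with $\Sigma_i\cap B=D^2\times\{0\}$ as oriented discs. Then $\Sigma_i\sm\mathring B$ is a $\Z$-surface in $N=X\sm\mathring B$ that is bounded by the unknot and has exterior $X_{\Sigma_i}$. This recovers the closed classification \cite[Theorem 1.4]{CP}.

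\begin{corollary}\label{cor:Closed}
Every isometry $F\colon\lambda_{X_{\Sigma_0}}\cong\lambda_{X_{\Sigma_1}}$ is induced by an orientation-preserving homeomorphism $\Phi\colon(X,\Sigma_0)\to(X,\Sigma_1)$. The action $F_\Z$ of $\Phi$ on $H_2(X;\Z)$ depends only on $F$. The oriented surfaces are ambiently isotopic if and only if some isometry $F$ has $F_\Z=\Id$.
\end{corollary}

\begin{proof}
The unknot has trivial Alexander module, so Theorem~\ref{thm:Main} applies with $f_K=\Id$. Extend the resulting homeomorphism by the identity on $B$ to obtain $\Phi$. The maps
\[
H_2(X_{\Sigma_i};\La)\to H_2(X_{\Sigma_i};\Z)\to H_2(X;\Z)
\]
are onto, the first by the Wang sequence and the second because the meridian has infinite order in $H_1(X_{\Sigma_i};\Z)$. Hence $F$ determines $F_\Z$. A homeomorphism of $X$ that preserves orientation and acts trivially on $H_2(X;\Z)$ is isotopic to the identity, by Perron and Quinn \cite{Per,Qui}. Conversely, an ambient isotopy induces an isometry with $F_\Z=\Id$.
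\end{proof}

\section{Nonsingular \texorpdfstring{$(-t)$}{(-t)}-Hermitian forms are hyperbolic}\label{sec:Forms}

This section proves Theorem~\ref{thm:Hyperbolic}. Subsection~\ref{sub:Rational} proves it with rational coefficients, and Subsection~\ref{sub:Descent} removes the denominators one prime at a time.

Let $R$ be $\La$ or $\Q[t^{\pm1}]$. A \emph{$(-t)$-Hermitian form} on a finitely generated $R$-module $H$ is a sesquilinear pairing $\beta\colon H\times H\to R$ such that
\[
\beta(y,x)=-t\,\ol{\beta(x,y)}.
\]
It is \emph{nonsingular} if $y\mapsto\beta(-,y)$ is a bijection $H\to\Hom_R(H,R)$, in which case $H$ is torsion-free. It is \emph{hyperbolic} if, for some $g\geq0$, it is isometric to the form on $R^g\oplus R^g$ given by
\[
\beta_g\big((a,b),(a',b')\big):=\sum_{i=1}^g\big(a_i\ol{b_i'}-t\,b_i\ol{a_i'}\big).
\]

\subsection{Rational coefficients}\label{sub:Rational}

\begin{lemma}\label{lem:Rational}
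Every nonsingular $(-t)$-Hermitian form $(H,\beta)$ over $\Q[t^{\pm1}]$ is hyperbolic.
\end{lemma}

\begin{proof}
The ring is a principal ideal domain, so $H$ is free. We induct on its rank $n$, and may assume $n>0$. Choose a basis and write $\beta(u,v)=u^TB\ol v$. Then $\det B=ct^d$ for some $c\in\Q^\times$. Taking determinants in $B^T=-t\ol B$ gives $d=n/2>0$.

First we find an isotropic vector. Choose $k>0$ such that $C:=t^k\ol B$ has entries in $\Q[t]$. Since $\det C=ct^{nk-d}$, the $\Q$-subspace $C\,\Q[t]^n$ has codimension $nk-d$ in $\Q[t]^n$. The vectors whose entries all have degree less than $k$ form a subspace of dimension $nk$, so the two subspaces intersect nontrivially. Hence there is a nonzero $v\in\Q[t]^n$ such that $\ol Bv$ involves only negative powers of $t$. Then $\beta(v,v)=v^TB\ol v$ lies in $t\,\Q[t]$. But it equals $-t\,\ol{\beta(v,v)}$, which lies in $\Q[t^{-1}]$. So $\beta(v,v)=0$.

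Divide $v$ by the greatest common divisor of its entries. By nonsingularity, there is then a $w$ with $\beta(v,w)=1$, and so $\beta(w,v)=-t$. The symmetry of $\beta$ shows that $\beta(w,w)=q-t\ol q$, where $q$ is the sum of the terms of $\beta(w,w)$ with exponent at most zero. It follows that $w-qv$ is isotropic, and that $v$ and $w-qv$ span a copy of $\beta_1$. This subform is nonsingular, so it is an orthogonal summand. Its complement is nonsingular of rank $n-2$, and is hyperbolic by induction.
\end{proof}

\subsection{Removing a prime}\label{sub:Descent}

Substitution shows that the following maps are isometries of $(\La^g\oplus\La^g,\beta_g)$. The last two leave the coordinates $a_i,b_i$ with $i>1$ unchanged.
\begin{enumerate}[(i)]
\item $(a,b)\mapsto(Ea,(\ol E^T)^{-1}b)$, for $E\in GL_g(\La)$.
\item $(a_1,b_1)\mapsto(-tb_1,a_1)$.
\item $(a_1,b_1)\mapsto(a_1-c(t^k+t^{1-k})b_1,\,b_1)$, for $c,k\in\Z$.
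\end{enumerate}

\begin{lemma}\label{lem:Euclid}
Let $p$ be a prime and let $L\subseteq\La^g\oplus\La^g$ be a submodule with $\beta_g(L,L)\subseteq p\La$. Some isometry of $\beta_g$ carries $L$ into $\La^g\oplus p\La^g$.
\end{lemma}

\begin{proof}
We induct on $g$. There is nothing to prove if $L$ is zero modulo $p$, so choose $v=(a,b)\in L$ that is nonzero modulo $p$. We apply isometries to $L$ and $v$, reading all coordinates in the Euclidean domain $\F_p[t^{\pm1}]$.

Over this ring, elementary matrices reduce any vector to a multiple of the first basis vector, and they lift to $GL_g(\La)$. Using (i), we can therefore arrange that $b=(b_1,0,\dots,0)$. The equation $\beta_g(v,v)=0$ now reads
\begin{equation}\label{eq:Isotropic}
a_1\ol{b_1}=t\,b_1\ol{a_1}.
\end{equation}

Next we make $b_1$ vanish, using (ii) and (iii), which preserve~\eqref{eq:Isotropic}. Suppose that $a_1$ and $b_1$ are both nonzero, and display their lowest and highest terms:
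\[
a_1=\alpha t^m+\dots+\alpha't^{m'},\qquad b_1=\gamma t^n+\dots+\gamma't^{n'}.
\]
Call $m'-m$ and $n'-n$ their \emph{widths}. Using (ii), assume that $m'-m\geq n'-n$. The highest terms in~\eqref{eq:Isotropic} give $\alpha'\gamma\,t^{m'-n}=\gamma'\alpha\,t^{1+n'-m}$. Setting $k:=m'-n'$ and $c:=\alpha'/\gamma'$, we deduce that
\[
1-k=m-n\qquad\text{and}\qquad c=\alpha/\gamma.
\]
Moreover $k-(1-k)=(m'-m)-(n'-n)$ is nonnegative and odd, so $k>1-k$. Thus $c(t^k+t^{1-k})b_1$ has the same highest and lowest terms as $a_1$. Applying (iii), with $c$ lifted to $\Z$, either makes $a_1$ zero or decreases the sum of the widths. After finitely many steps one of $a_1,b_1$ is zero, and by (ii) we may assume that it is $b_1$.

Now $b=0$. Using (i) again, we arrange that $a=(a_1,0,\dots,0)$, where $a_1\neq0$ because $v\neq0$. Every $v'=(a',b')\in L$ satisfies $0=\beta_g(v,v')=a_1\ol{b_1'}$, and hence $b_1'=0$. So the first pair of coordinates contributes nothing to $\beta_g$ on $L$ modulo $p$. The projection of $L$ to the other $g-1$ pairs therefore satisfies the hypothesis of the lemma. Apply the inductive hypothesis to it, and extend the resulting isometry by the identity on the first pair.
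\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hyperbolic}]
Let $(H,\beta)$ be nonsingular over $\La$. Its localisation $H\otimes\Q$ is nonsingular over $\Q[t^{\pm1}]$, so by Lemma~\ref{lem:Rational} it is isometric to $\beta_g$ for some $g$. Clearing denominators, we obtain an integer $m\geq1$ and a $\La$-linear map $P\colon H\to\La^g\oplus\La^g$ with
\begin{equation}\label{eq:Similitude}
\beta_g(Px,Py)=m\,\beta(x,y)\qquad\text{for all }x,y\in H.
\end{equation}
Choose such a pair $(m,P)$ with $m$ minimal.

Suppose that a prime $p$ divides $m$. By Lemma~\ref{lem:Euclid}, after composing $P$ with an isometry we can write $Px=(a(x),p\,b(x))$, for linear maps $a,b\colon H\to\La^g$. Then $x\mapsto(a(x),b(x))$ satisfies~\eqref{eq:Similitude} with $m/p$ in place of $m$, a contradiction.

Hence $m=1$, and $P$ is an isometric embedding. Given $z\in\La^g\oplus\La^g$, nonsingularity provides $y\in H$ with $\beta(-,y)=\beta_g(P(-),z)$. Then $z-Py$ is orthogonal to $P(H)$, which has full rank $2g$, so $z=Py$. Thus $P$ is an isometry.
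\end{proof}

\section{Knotted surfaces in \texorpdfstring{$S^4$ and $D^4$}{the 4-sphere and the 4-ball}}\label{sec:Unknotting}

It remains to determine the intersection forms that occur in Theorem~\ref{thm:D4}. For $g\geq3$, the next proposition is \cite[Theorem 7.4]{CP}.

\begin{proposition}\label{prop:Form}
If $\Sigma\subseteq D^4$ is a $\Z$-surface of genus $g$ whose boundary $K$ has Alexander polynomial one, then
\[
\lambda_{D^4_\Sigma}\cong(1-t^{-1})\beta_g=\begin{pmatrix}0&1-t^{-1}\\1-t&0\end{pmatrix}^{\oplus g}.
\]
\end{proposition}

\begin{proof}
Write $H:=H_2(D^4_\Sigma;\La)$ and $\lambda:=\lambda_{D^4_\Sigma}$. Two $2$-cycles in $D^4$ have intersection number zero, so $\lambda$ vanishes at $t=1$. Therefore $\lambda=(1-t^{-1})\beta$ for a sesquilinear pairing $\beta\colon H\times H\to\La$. Since $\lambda$ is Hermitian and $1-t=-t(1-t^{-1})$, the form $\beta$ is $(-t)$-Hermitian.

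The Alexander module of $K$ has a square presentation matrix with determinant $\Delta_K$, so it vanishes. By \eqref{eq:Presentation} and \eqref{eq:Splitting}, the adjoint of $\lambda$ is injective, and its cokernel is $\Z^{2g}$ with $t$ acting trivially. Consequently, for each $\theta\in\Hom_\La(H,\La)$ there is a unique $y\in H$ with $(1-t^{-1})\theta=\lambda(-,y)$, or equivalently with $\theta=\beta(-,y)$. So $\beta$ is nonsingular, and Theorem~\ref{thm:Hyperbolic} gives $\beta\cong\beta_{g'}$ for some $g'$. The adjoint of $(1-t^{-1})\beta_{g'}$ has cokernel $\Z^{2g'}$, whence $g'=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D4}]
Proposition~\ref{prop:Form} provides an isometry $F$ between the forms of the two exteriors. Since $H_1(E_K;\La)=0$, the identity of $E_K$ induces $h_K$. Apply the second item of Theorem~\ref{thm:Main} to the constant isotopy of $S^3$.
\end{proof}

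\begin{proof}[Proof of Theorem~\ref{thm:S4}]
Arrange the surfaces as in Subsection~\ref{sub:Closed}, with $B\subseteq S^4$ a standard ball. Outside $\mathring B$ they are $\Z$-surfaces in $D^4$ bounded by the unknot. Theorem~\ref{thm:D4} gives an ambient isotopy rel.\ boundary between these, which extends by the identity over $B$.
\end{proof}

\begin{thebibliography}{FNOP25}

\bibitem[Bas73]{Bas} H.~Bass, \emph{Unitary algebraic $K$-theory}, Algebraic $K$-theory III, Lecture Notes in Math. 343, Springer, 1973, 57--265.

\bibitem[BS16]{BS} R.~\.I.~Baykur and N.~Sunukjian, \emph{Knotted surfaces in $4$-manifolds and stabilizations}, J. Topol. 9 (2016), 215--231.

\bibitem[Boy86]{Boy} S.~Boyer, \emph{Simply-connected $4$-manifolds with a given boundary}, Trans. Amer. Math. Soc. 298 (1986), 331--357.

\bibitem[Con26]{Con} A.~Conway, preprint on unknotting in genus one and two, 2026; Theorems 1.1 and 1.2, as quoted in \cite[Section 1.2]{Jab}.

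\bibitem[CK25]{CK} A.~Conway and D.~Kasprowski, \emph{$4$-manifolds with a given boundary}, arXiv:2510.18836.

\bibitem[CP21]{CPdiscs} A.~Conway and M.~Powell, \emph{Characterisation of homotopy ribbon discs}, Adv. Math. 391 (2021), 107960.

\bibitem[CP23]{CP} A.~Conway and M.~Powell, \emph{Embedded surfaces with infinite cyclic knot group}, Geom. Topol. 27 (2023), 739--821; arXiv:2009.13461.

\bibitem[FM12]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[FQ90]{FQ} M.~Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton Univ. Press, 1990.

\bibitem[FNOP25]{FNOP} S.~Friedl, M.~Nagel, P.~Orson and M.~Powell, \emph{The foundations of four-manifold theory in the topological category}, NYJM Monographs 6, 2025.

\bibitem[HKT09]{HKT} I.~Hambleton, M.~Kreck and P.~Teichner, \emph{Topological $4$-manifolds with geometrically two-dimensional fundamental groups}, J. Topol. Anal. 1 (2009), 123--151.

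\bibitem[Jab26]{Jab} M.~Jab{\l}onowski, \emph{Topological stabilization and algebraic unknotting numbers of $2$-knots}, arXiv:2612.06088.

\bibitem[Lam06]{Lam} T.~Y.~Lam, \emph{Serre's problem on projective modules}, Springer, 2006.

\bibitem[Lev77]{Lev} J.~Levine, \emph{Knot modules. I}, Trans. Amer. Math. Soc. 229 (1977), 1--50.

\bibitem[Per86]{Per} B.~Perron, \emph{Pseudo-isotopies et isotopies en dimension quatre dans la cat\'egorie topologique}, Topology 25 (1986), 381--397.

\bibitem[Qui86]{Qui} F.~Quinn, \emph{Isotopy of $4$-manifolds}, J. Differential Geom. 24 (1986), 343--372.

\bibitem[Ses58]{Ses} C.~S.~Seshadri, \emph{Triviality of vector bundles over the affine space $K^2$}, Proc. Nat. Acad. Sci. U.S.A. 44 (1958), 456--458.

\bibitem[SW00]{SW} R.~Stong and Z.~Wang, \emph{Self-homeomorphisms of $4$-manifolds with fundamental group $\Z$}, Topology Appl. 106 (2000), 49--56.

\bibitem[Wal64]{Wal} C.~T.~C.~Wall, \emph{On simply-connected $4$-manifolds}, J. London Math. Soc. 39 (1964), 141--149.

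\end{thebibliography}
\end{document}
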